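\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
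\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Optimal velocity integrability for soft potentials]{Optimal velocity integrability for large amplitude solutions to the Boltzmann equation with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cutoff Boltzmann equation with soft potentials $-3<\ga<0$ on $\R^3$ and $\T^3$. Let $p_c=3/(3+\ga)$. We construct unique global mild solutions, with bounds uniform in time, from data for which $\jb v^{-\ga}F_0$ is arbitrarily large in $L^{p_c}_vL^\infty_x$. Only the relative entropy has to be small, in terms of the velocity envelope of the data. Gaussian weights are propagated in $L^p_vL^\infty_TL^\infty_x$ for all $p_c\le p\le\infty$, and for $p>p_c$ the entropy threshold depends only on the norm of the data. The exponent and the weight are both optimal: smooth solutions exhibit norm inflation at the Maxwellian for every $1\le p<p_c$, and for $p=p_c$ with every weight $\jb v^k$, $k<-\ga$. The existence proof uses a four-collision estimate that is uniform over all velocity scales. The counterexamples come from the adiabatic compression of a cold gas.
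\end{abstract}
\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}
Let $\Omega$ be $\R^3$ or $\T^3$. We study the initial value problem
\begin{equation}\label{BE}
\pa_tF+v\cdot\na_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
for a particle density $F(t,x,v)\ge0$ on $[0,\infty)\times\Omega\times\R^3$. We write $Q(F,F)=Q_+(F,F)-F\,\CR F$, where the symmetrized gain term and the collision frequency are
\[
Q_+(f,g)=\frac12\int_{\R^3}\int_{\S^2}B\,[f(u')g(v')+g(u')f(v')]\,d\omega du,\qquad
\CR f=\int_{\R^3}\int_{\S^2}B\,f(u)\,d\omega du,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. Throughout, the kernel is a cutoff soft potential:
\begin{equation}\label{kernel}
B=|v-u|^\ga b(\theta),\qquad -3<\ga<0,\qquad 0\le b(\theta)\le C|\cos\theta|,\qquad b_0:=\int_{\S^2}b\,d\omega>0,
\end{equation}
where $\theta$ is the angle between $v-u$ and $\omega$. We may take $b$ even in $\omega$. The entropy relative to the Maxwellian $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ is
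\[
\CE(F)=\int_\Omega\int_{\R^3}\mu\,\phi(F/\mu)\,dvdx,\qquad \phi(r)=r\log r-r+1\ge0.
\]
This is the combination of defect mass, energy and entropy used in \cite{DHWY,Li}. We put $\jb v=(1+|v|^2)^{1/2}$, $w_k=\jb v^k$ and $\nu=\CR\mu\sim w_\ga$, and we denote conjugate exponents by a prime.

For general data, \eqref{BE} has renormalized solutions \cite{DL}. Unique global solutions near $\mu$ go back to Ukai \cite{Ukai}, and Guo \cite{Guo03} covered all soft potentials. Guo \cite{Guo} observed that the entropy inequality can replace $L^2$ estimates in the construction of bounded solutions. Duan-Huang-Wang-Yang \cite{DHWY} then allowed $f_0=(F_0-\mu)/\sqrt\mu$ to be large in a weighted $L^\infty$ norm, provided that $\CE(F_0)$ and $\|f_0\|_{L^1_xL^\infty_v}$ are small. For related results we refer to Duan-Wang \cite{DW} in bounded domains and to Ko-Lee-Park \cite{KLP} on the torus.

Data of large amplitude that are unbounded in $v$ were treated by Nishimura \cite{Nishimura} for hard potentials and by Li \cite{Li} for the kernels \eqref{kernel}. Our starting point is \cite[Theorem 1.2]{Li}. It assumes that
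\begin{equation}\label{Lirange}
p>\max\Big\{\frac6{5+\ga},\frac4{3-\ga},\frac3{3+\ga},\frac{2-\ga}2\Big\},\qquad \be>36,
\end{equation}
that $\|w_\be f_0\|_{L^p_vL^\infty_x}\le M$, and that $\CE(F_0)$ and $\|f_0\|_{L^1_xL^\infty_v}$ are both small in terms of $M$. It gives a global solution whose weighted $L^p_vL^\infty_TL^\infty_x$ norm is at most $CM^2$. On $\T^3$, Kim-Ko \cite{KK} recently removed the second smallness condition and proved convergence to equilibrium. They need a stronger Gaussian weight and larger exponents, for instance $p>13$ when $-1\le\ga<0$.

Polynomial tails were studied by Gualdani-Mischler-Mouhot \cite{GMM} for hard spheres in $L^1_vL^\infty_x$. For soft potentials, Cao \cite{Cao} extended \cite{DHWY} on $\T^3$ to $L^\infty$ with polynomial weights of high order, and Duan-Li-Liu \cite{DLL} treated small perturbations of this type on $\R^3$.

In this paper we find the exact range of $p$, and the exact weight at the endpoint. Set
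\[
a=-\ga,\qquad p_c=\frac3{3+\ga},\qquad \|G\|_X=\|w_aG\|_{L^{p_c}(\R^3)}.
\]
All suprema are essential suprema. The \emph{envelopes} of $F_0(x,v)$, and of $F(t,x,v)$ on a time interval $I$, are
\[
F_0^*(v)=\sup_{x\in\Omega}|F_0(x,v)|,\qquad F_I^*(v)=\sup_{t\in I,\,x\in\Omega}|F(t,x,v)|.
\]
Thus $\|F_0\|_{L^p_vL^\infty_x}=\|F_0^*\|_{L^p}$ and $\|F\|_{L^p_vL^\infty_TL^\infty_x}=\|F^*_{[0,T]}\|_{L^p}$. A \emph{mild solution} on $[0,T]$ is a function $F\ge0$ with $F^*_{[0,T]}\in X$ that is absolutely continuous and satisfies \eqref{BE} along almost every characteristic.

We call a bounded family $\CU\subset X$ of nonnegative functions \emph{uniformly integrable} if
\[
\lim_{\La\to\infty}\ \sup_{G\in\CU}\|(G-\La\mu)_+\|_X=0.
\]
One example is $\{G:0\le G\le G_0\}$ for an arbitrary $G_0\ge0$ in $X$. Another is
\begin{equation}\label{ball}
\{G\ge0:\|w_kG\|_{L^p}\le M\},\qquad p_c<p\le\infty,\quad k>3/p'.
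\end{equation}
Indeed, with $1/r=1/p_c-1/p$ we have $w_{a-k}\in L^r$ and $\|(G-\La\mu)_+\|_X\le M\|w_{a-k}\one_{\{G>\La\mu\}}\|_{L^r}$, while $\int_{\{G>\La\mu\}}\mu^{p_c}dv\le C\La^{-p_c}$.

Our results are as follows. They all assume \eqref{kernel} and hold on both $\R^3$ and $\T^3$. Constants may depend on $B$ and $\Omega$ without mention.

\begin{theorem}[Local existence]\label{local}
There is $c_1>0$ such that, if $F_0\ge0$ and $F_0^*\in X$, then \eqref{BE} has a unique mild solution on $[0,T_1]$, where $T_1=c_1/(1+\|F_0^*\|_X)$. It satisfies $\|F^*_{[0,T_1]}\|_X\le2\|F_0^*\|_X$ and $\CE(F(t))\le\CE(F_0)$.
\end{theorem}

\begin{theorem}[Global existence]\label{global}
There is $C_2>0$ with the following property. Let $M\ge1$, and let $\CU$ be a uniformly integrable family with $\|G\|_X\le M$ for $G\in\CU$. Then there is $\eps=\eps(\CU)>0$ such that every $F_0\ge0$ with $F_0^*\in\CU$ and $\CE(F_0)\le\eps$ generates a unique global mild solution of \eqref{BE}, and
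\[
\|w_{-\ga}F\|_{L^{p_c}_vL^\infty_TL^\infty_x}\le C_2M^2\qquad\text{for all }T>0.
\]
\end{theorem}

\begin{theorem}[Gaussian weights]\label{gauss}
Let $p_c\le p\le\infty$, $0<\al<1$, $\be>0$ and $W=w_\be\mu^{-\al}$. There is $C_3=C_3(p,\al,\be)$ with the following property. If $p>p_c$, then for every $M\ge1$ there is $\eps=\eps(p,\al,\be,M)>0$ such that every $F_0\ge0$ with
\[
\|W(F_0-\mu)\|_{L^p_vL^\infty_x}\le M,\qquad \CE(F_0)\le\eps
\]
generates a unique global mild solution, and
\begin{equation}\label{GE}
\|W(F-\mu)\|_{L^p_vL^\infty_TL^\infty_x}\le C_3M^2\qquad\text{for all }T>0.
\end{equation}
If $p=p_c$, the same holds for $F_0^*$ in any uniformly integrable family $\CU$, with $\eps$ depending also on $\CU$.
\end{theorem}

\begin{theorem}[Norm inflation]\label{sharp}
Let $0<\al<1$. In each of the two cases below there are smooth data $F_0^n\ge\mu$ and mild solutions $F^n\le C_n\mu^\al$ on intervals $[0,T_n]$ such that
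\[
\CE(F_0^n)+\|\mu^{-\al}(F_0^n-\mu)\|_{L^1_xL^\infty_v}\to0
\]
and the following holds.
\begin{itemize}
\item[(i)] Given $1\le p<p_c$, we have $T_n\to0$ and
\[
\|\mu^{-\al}(F_0^n-\mu)\|_{L^p_vL^\infty_x}\to0,\qquad \|\one_{\{|v|\le1\}}(F^n(T_n)-\mu)\|_{L^p_vL^\infty_x}\to\infty.
\]
\item[(ii)] Given $p=p_c$ and $k<-\ga$, we have
\[
\|w_k(F_0^n-\mu)\|_{L^p_vL^\infty_x}\to0,\qquad \|w_k(F^n(T_n)-\mu)\|_{L^p_vL^\infty_x}\to\infty.
\]
\end{itemize}
\end{theorem}

Theorem \ref{gauss} with $\al=1/2$ contains Li's theorem. It replaces \eqref{Lirange} by $p\ge p_c$ and $\be>0$, and it drops the condition in $L^1_xL^\infty_v$. By Theorem \ref{sharp}(i), no bound of the form \eqref{GE} holds below $p_c$, even for small data and short times. Theorem \ref{global} needs no Gaussian decay. It applies to all the classes \eqref{ball}, and to envelopes of infinite mass such as $w_{-3}/\log(2+|v|)$. By Theorem \ref{sharp}(ii), its weight cannot be lowered. We do not decide whether $\eps$ can depend on the norm alone when $p=p_c$, nor what the best polynomial weight is when $p>p_c$. We do not study decay rates.

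We now describe the proofs. The entropy gives no information on an individual characteristic. It does control most of the characteristics through each point $(t,x)$, by the change of variables used in \cite{Vidav,Guo,DHWY}. We deduce that $F$ is close in $L^\infty_{t,x}L^1_{v,\rm loc}$ to the explicit function
\begin{equation}\label{L}
L(t,x,v)=e^{-\nu(v)t}F_0(x-tv,v)+(1-e^{-\nu(v)t})\mu(v).
\end{equation}
Comparing $F$ with $L$ rather than with $\mu$ makes the $L^1_xL^\infty_v$ condition unnecessary. Following the strategy of \cite{DW}, we then bound $\CR F$ from below and wait until $(F-\mu)_+$ is small.

Two difficulties remain at large velocities. First, $\nu^{-1}Q_+$ is unbounded on $X$. We therefore use a norm with both an $L^\infty_t$ and an $L^1_t$ part. Second, with so weak a weight the linearized gain term is not small at infinity. We iterate it four times and use the four flight times as space-time coordinates. This gives an entropy bound at all velocity scales at once.

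For Theorem \ref{sharp} we compress a cold gas slowly in one direction. Its velocities initially fill a thin tube. Collisions turn the compression into isotropic heating without lowering the height of the distribution, so the tube widens by an arbitrarily large factor. Locally the flow is a homoenergetic solution in the sense of Galkin and Truesdell; see \cite{JNV,Kepka} for the collision-dominated regime of such solutions. The ill-posedness results in Sobolev spaces of \cite{CH,CSZ} rest on a different mechanism, driven by the loss term.

Section 2 collects estimates on the collision operator. Theorem \ref{local} is proved in Section 3, Theorems \ref{global} and \ref{gauss} in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Preliminaries}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^3_v)$ and fix
\[
m=w_{-4},\qquad q=\frac6{6-a}\in(1,p_c),\qquad \max\{1,a\}<\la_0<\min\{3,a+2\}.
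\]
The argument given after \eqref{ball} shows that $X\subset L^q$, and that $\|(G-\La\mu)_+\|_q\to0$ as $\La\to\infty$, uniformly on bounded subsets of $X$. By the Hardy-Littlewood-Sobolev (HLS) inequality,
\begin{equation}\label{mass}
\int Q_+(f,g)\,dv=\int f\,\CR g\,dv\le C\|f\|_q\|g\|_q,\qquad \|f\,\CR g\|_q\le C\|f\|_{p_c}\|g\|_q.
\end{equation}

We use Carleman's variables $y=u'-v$ and $z=v'-v$, for which $y\perp z$ and $u=v+y+z$. The measure
\[
d\sigma=\de(y\cdot z)\,dydz=|z|^{-1}d_{z^\perp}y\,dz=|y|^{-1}d_{y^\perp}z\,dy
\]
is symmetric in $y$ and $z$, and $|\cos\theta|\,d\omega du=2|v-u|^{-1}d\sigma$. Hence, for $f,g\ge0$,
\begin{equation}\label{Carleman}
Q_+(f,g)(v)\le C\int f(v+y)g(v+z)\,(|y|^2+|z|^2)^{-\frac{a+1}2}d\sigma.
\end{equation}

Convolution inequalities of the following type are known \cite{ACG,HJ}. We include a short proof of the critical cases that we need.

\begin{lemma}\label{gain}
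For $f,g\ge0$ and $1<r\le p_c$,
\[
\|Q_+(f,g)\|_r\le C\|f\|_{p_c}\|g\|_r,\qquad Q_+(f,g)\le C(\|g\|_\infty\CR f+\|f\|_\infty\CR g).
\]
In particular, $\|Q_+(f,g)\|_X\le C\|f\|_X\|g\|_X$.
\end{lemma}

\begin{proof}
Consider $d\pi_\la=\one_{\{|z|\le|y|\}}|y|^{-\la-1}d\sigma dv$ as a measure on triples $(\xi_1,\xi_2,\xi_3)=(v+y,v+z,v)$. Its $(\xi_i,\xi_j)$ marginal has density at most $C|\xi_i-\xi_j|^{-\la}$ in the following cases.
\begin{itemize}
\item For $(i,j)=(1,3)$ and $\la>0$, integrate in $z$ over a disc of radius $|y|$.
\item For $(i,j)=(1,2)$ and $\la>0$, use $|y|\ge|y-z|/\sqrt2$ and $\int\de(z\cdot(z+\xi))\,dz=\pi|\xi|$.
\item For $(i,j)=(2,3)$ and $\la>1$, integrate over $y\in z^\perp$ with $|y|\ge|z|$.
\end{itemize}
The first case and \eqref{Carleman} give the pointwise bound.

Let $\varphi_1,\varphi_2,\varphi_3$ be probability densities. For $s\in[0,1]^3$ put
\[
I(s)=\int\prod_{i=1}^3\varphi_i(\xi_i)^{s_i}\,d\pi_{\la(s)},\qquad \la(s)=3(2-s_1-s_2-s_3).
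\]
By H\"older's inequality, the set of $s$ for which $I(s)$ is bounded independently of the $\varphi_i$ is convex. By HLS it contains $s^0=(0,\frac23,\frac23)$, and also $(t_1,t_2,0)$ and $(t_1,0,t_2)$ whenever $0<t_1,t_2<1<t_1+t_2$. So it contains all $s\in(0,1)^3$ with $s_2+s_3<1<s_1+s_2+s_3$. The case $s_2+s_3=1$ follows, because $(s-\vartheta s^0)/(1-\vartheta)$ then satisfies these strict inequalities for small $\vartheta>0$.

Take $s=(1/p_c,1/r,1/r')$ and $s=(1/r,1/p_c,1/r')$. Both have $\la(s)=a$, and by duality they bound the parts $|z|\le|y|$ and $|y|\le|z|$ of \eqref{Carleman} in $L^r$. The last assertion follows from $\jb v\le\jb{u'}\jb{v'}$.
\end{proof}

\begin{lemma}\label{Schur}
{\rm(i)} Let $\CV$ be a positive integral operator such that $\CV w_{a-3}\le\de w_{-3}$ and $\int\CV g\le C\int w_{-a}g$ for $g\ge0$. Then $\|\CV g\|_X\le C\de^{1/p_c'}\|g\|_{p_c}$.

{\rm(ii)} For $s\in\{3-a,4\}$ we have $Q_+(m,w_{-s})\le Cw_{-s-a}$. Moreover $\|Q_+(m,g)\|_X\le C\|g\|_{p_c}$.
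\end{lemma}

\begin{proof}
For $p=p_c$ we have $3(p-1)=ap$ and $(3-a)(p-1)=a$. H\"older's inequality gives
\[
(w_a\CV g)^p\le w_{ap}(\CV w_{a-3})^{p-1}\CV(w_ag^p)\le\de^{p-1}\CV(w_ag^p),
\]
and integration proves (i).

For (ii), put $R=\jb v$ and split \eqref{Carleman}, with $f=m$ and $g=w_{-s}$, into three regions. Recall that $\jb{u'}^2+\jb{v'}^2\ge R^2$. If $\jb{u'}\le R/2$, then $|y|\ge R/2$ and $(|y|^2+|z|^2)^{1/2}=|u'-v'|\le2\jb{v'}$. Integrating over $z\in y^\perp$, we bound this part by
\[
C\int_{|y|\ge R/2}m(v+y)|y|^{-a-s}dy\le CR^{-a-s}.
\]
In the same way, the region $\jb{v'}\le R/2$ contributes at most $CR^{-a-4}\int_{\jb{v'}\le R}w_{-s}(v')\,dv'\le CR^{-a-s}$. In the remaining region $\jb{u'}\ge c(R+|y|)$ and $\jb{v'}\ge c(R+|z|)$. Scaling and polar coordinates bound its contribution by
\[
CR^{-a-s-1}\int_0^\infty\!\!\int_0^\infty\frac{r_1r_2\,dr_1dr_2}{(1+r_1)^4(1+r_2)^s(r_1+r_2)^{a+1}}\le CR^{-a-s-1}.
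\]
The last claim follows from (i), since $\int Q_+(m,g)=\int g\,\CR m\le C\int w_{-a}g$.
\end{proof}

Let $Kg=2Q_+(\mu,g)$. By Carleman's representation, $K$ has a kernel $\kk(v,u)\ge0$. For $N\ge1$ define
\[
S_N(v)=\Big\{u:\ \frac{\jb v}N\le|u-v|\le N\jb v,\quad \Big|v\cdot\frac{u-v}{|u-v|}\Big|\le N\Big\}.
\]
This set lies in a ball of radius $N\jb v$, and in a slab of width $C_N$ orthogonal to $v$.

\begin{lemma}\label{K}
We have $\kk(v,u)\le C|v-u|^{-\la_0}$, and the same holds for the kernel of $Q_+(\mu^\al,\cdot)$ for each $\al>0$. There are numbers $\de_N\to0$ such that
\begin{equation}\label{tail}
\int_{u\notin S_N(v)}\kk(v,u)w_{-s}(u)\,du\le\de_Nw_{-s-a}(v),\qquad s\in\{3-a,4\}.
\end{equation}
For $u\in S_N(v)$ we have $C_N^{-1}\jb v\le\jb u\le C_N\jb v$ and $\kk(v,u)\le C_N\jb v^{-2-a}$.
\end{lemma}

\begin{proof}
Put $R=\jb v$, $z=u-v$, $e=z/|z|$, $r=|z|/R$ and $v_\perp=v-(v\cdot e)e$. For $\la\in\{\la_0,a+2\}$, \eqref{Carleman} gives
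\[
\kk(v,u)\le C|z|^{-\la}e^{-\frac{(v\cdot e)^2}2}\int_{z^\perp}e^{-\frac{|v_\perp+y|^2}2}|y|^{\la-a-2}dy
\le C|z|^{-\la}e^{-\frac{(v\cdot e)^2}2}\jb{v_\perp}^{\la-a-2}.
\]
This proves the first assertion, and the computation is the same for $\mu^\al$. Since $R\le\jb{v_\perp}\jb{v\cdot e}$, it also gives
\[
\kk(v,u)\le CR^{-2-a}e^{-(v\cdot e)^2/4}\min\{r^{-\la_0},r^{-a-2}\}.
\]
From $u-(v\cdot e)e=v_\perp+z$ we get $R(1+r)\le C\jb u\jb{v\cdot e}$. These two inequalities imply the assertions on $S_N(v)$. They also imply
\[
R^{s+a}\kk(v,u)w_{-s}(u)\,du\le C\,\frac{\min\{r^{-\la_0},r^{-a-2}\}}{(1+r)^s}\,r^2dr\cdot Re^{-(v\cdot e)^2/8}de.
\]
The radial measure is finite. The angular measure has bounded mass, and its mass on $\{|v\cdot e|>N\}$ tends to zero uniformly in $v$. This proves \eqref{tail}.
\end{proof}

By Lemma \ref{K} and H\"older's inequality with an exponent in $(1,3/\la_0)$, there is $\vartheta>0$ such that
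\begin{equation}\label{small}
Kg+\CR g\le C\nu\,\|g\|_1^\vartheta\qquad\text{whenever }0\le g\le\mu.
\end{equation}
The entropy will be used through a weighted inequality of Csisz\'ar-Kullback type. On $\T^3$ we regard functions as periodic on $\R^3$.

\begin{lemma}\label{entropy}
Let $[h]=\sup_x\int_{|y-x|\le1}\int\jb v|h(y,v)|\,dvdy$. If $\CE(F)\le1$, then $[F-\mu]\le C\sqrt{\CE(F)}$.
\end{lemma}

\begin{proof}
Young's inequality reads $\la(r-1)\le\phi(r)+e^\la-1-\la$. Taking $\la=\pm\eta\jb v$ with $0<\eta\le1$ gives
$\eta\jb v|F-\mu|\le\mu\phi(F/\mu)+\eta^2\jb v^2e^{\jb v}\mu$. Integrate and optimize in $\eta$.
\end{proof}

\section{Local-in-time Existence}
We first build a majorant. Given $G\ge0$ and $T>0$, set
\begin{equation}\label{major}
\Psi_0=0,\qquad \Psi_{j+1}=G+TQ_+(\Psi_j,\Psi_j).
\end{equation}
Let $Y\subset X$ be a weighted Lebesgue space, or an intersection of two such spaces, on which $\|Q_+(f,g)\|_Y\le C_Y\|f\|_Y\|g\|_Y$. By Lemma \ref{gain} we may take $Y=X$. If $8C_YT\|G\|_Y\le1$, then by induction $\Psi_j$ increases to a solution of $\Psi=G+TQ_+(\Psi,\Psi)$, and $\|\Psi-\Psi_j\|_Y\le2^{1-j}\|G\|_Y$ for $j\ge0$.

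\begin{proof}[Proof of Theorem \ref{local}]
Take $Y=X$, $G=F_0^*$ and $T=T_1$. Given $0\le F\le\Psi$, let $H$ solve
\[
(\pa_t+v\cdot\na_x+\CR F)H=Q_+(F,F),\qquad H(0)=F_0,
\]
along characteristics. This is meaningful because $\CR\Psi<\infty$ almost everywhere, and $0\le H\le\Psi$. For a second pair $\tilde F,\tilde H$ we have
\[
(\pa_t+v\cdot\na_x+\CR F)(H-\tilde H)=Q_+(F+\tilde F,F-\tilde F)-\tilde H\,\CR(F-\tilde F).
\]
Since $\CR F\ge0$, Lemma \ref{gain} and \eqref{mass} give
\begin{equation}\label{contr}
\|(H-\tilde H)^*\|_q\le CT\|\Psi\|_{p_c}\|(F-\tilde F)^*\|_q.
\end{equation}
For small $c_1$, the map $F\mapsto H$ is thus a contraction of $\{0\le F\le\Psi\}$ in $L^q_vL^\infty_TL^\infty_x$. Its fixed point is a mild solution with the stated bound. Any two mild solutions satisfy \eqref{contr} with $\Psi$ replaced by the sum of their envelopes. Applying this on successive short intervals gives uniqueness.

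To prove the entropy inequality, let $F_j$ be the solution with kernel and datum
\[
B_j=B\,\one_{\{|v-u|\ge1/j,\ |v|^2+|u|^2\le j^2\}},\qquad F_{0,j}=\min\{\max\{F_0,\mu/j\},j\mu\}.
\]
We now use the common majorant $\Psi$ built from $G=F_0^*+\mu$, decreasing $c_1$ if necessary. As in \eqref{contr},
\[
\|(F-F_j)^*\|_q\le2\|(F_0-F_{0,j})^*\|_q+2T_1\|(Q_+-Q_{+,j})(\Psi,\Psi)+\Psi(\CR-\CR_j)\Psi\|_q,
\]
which tends to zero by dominated convergence.

For $|v|>j$, $F_j$ is freely transported. For $0\le f\le\Psi$ we have $\CR_jf\le C_j$, and also $Q_{+,j}(f,f)\le C_j\|f\|_\infty$ by the proof of the pointwise bound in Lemma \ref{gain}. Hence the Picard iterates, and so $F_j$, are bounded above and below by positive constants on $\{|v|\le j\}$. The usual entropy computation therefore applies to $e_j=\int_{|v|\le j}\mu\phi(F_j/\mu)\,dv$. It gives $\pa_te_j+\na_x\cdot J_j\le0$ with $|J_j|\le je_j$. We integrate this over $\Omega$; on $\R^3$ we use the weight $e^{-\de\jb x}$ and let $\de\to0$. The result is $\CE(F_j(t))\le\CE(F_{0,j})\le\CE(F_0)$, and Fatou's lemma finishes the proof.
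\end{proof}

The construction has two further consequences.

\begin{lemma}\label{prop}
{\rm(i)} If the envelopes $F_0^*$ form a uniformly integrable family bounded by $M$ in $X$, then the envelopes $F^*_{[0,T]}$ with $T=c_1/(1+M)$ are uniformly integrable.

{\rm(ii)} Let $Y$ be as above and $F_0^*\in Y$. Then $t\mapsto\|F^*_{[0,t]}\|_Y$ is finite and continuous on a maximal interval $[0,T_Y)$. If $T_Y<\infty$, this function tends to infinity as $t\uparrow T_Y$.
\end{lemma}

\begin{proof}
Since $Q_+(G,G)\le\La^2\nu\mu+2Q_+(G,(G-\La\mu)_+)$, each map $G\mapsto\Psi_j$ preserves uniform integrability. The convergence $\Psi_j\to\Psi$ is uniform, so (i) follows. For (ii), \eqref{major} shows that the envelope stays in $Y$ for a time depending only on $\|F_0^*\|_Y$. Continuity follows from
\begin{equation}\label{cont}
F^*_{[s,t]}\le F(s)^*+(t-s)Q_+(F^*_{[s,t]},F^*_{[s,t]}).\qedhere
\end{equation}
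\end{proof}

\section{Global-in-time Existence}
Fix $c_0>0$ so small that $\nu_0:=c_0w_{-a}$ satisfies $2\nu_0\le\CR[(1-e^{-\nu})\mu]$.

\subsection{Comparison with damped transport}
In the next lemma the times $T_n$ need not be bounded.

\begin{lemma}\label{compare}
Let $F^n$ be mild solutions on $[0,T_n]$ with $\CE(F_0^n)\to0$, and suppose that $G^n=(F^n)^*_{[0,T_n]}$ is bounded in $X$. Define $L^n$ by \eqref{L}. Then the following hold uniformly in $(t,x)\in[0,T_n]\times\Omega$.
\begin{itemize}
\item[(i)] For every $N$, $\int_{|v|\le N}|F^n-L^n|\,dv\to0$.
\item[(ii)] We have $\CR(\mu-F^n)_+\le(\varpi(t)+o(1))\nu$, where $\varpi$ is a fixed function decreasing to zero. For large $n$ and $t\ge1$ we have $\CR F^n\ge\nu_0$.
\item[(iii)] If $\{G^n\}$ is uniformly integrable, then $Q_+(F^n,F^n)\le Q_+(L^n,L^n)+r^n(v)$ with $\|r^n\|_X\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $n$ and put $h=F-\mu$. Then
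\[
(F-L)(t,x,v)=\int_0^te^{-\nu(v)\tau}S(t-\tau,x-\tau v,v)\,d\tau,\qquad S=Q_+(F+\mu,h)-F\,\CR h.
\]
Let $\bar G=G+\mu$, $r=(\bar G-\La\mu)_+$ and $h_\La=\min\{|h|,\La\mu\}$. We have $|S|\le S_1+S_2$, where
\[
S_1=2Q_+(\bar G,r)+\bar G\,\CR r+r\,\CR\bar G,\qquad S_2=\La\big(Q_+(\mu,h_\La)+\mu\,\CR h_\La\big).
\]
The function $S_1$ depends only on $v$. Given $\eta>0$, by \eqref{mass} we can fix $\La$, independent of $n$, so that $\|S_1\|_1\le\eta$. By \eqref{small}, $S_2\le\eta+C_{\eta,\La}\min\{1,\varrho\}$, where $\varrho=\int|h|\,dv$. The substitution $y=x-\tau v$ and Lemma \ref{entropy} give
\[
\int_{|v|\le N}\varrho(t-\tau,x-\tau v)\,dv\le C\tau^{-3}(1+N\tau)^3\sqrt{\CE(F_0)}.
\]
Since $\nu\ge c_N>0$ for $|v|\le N$, we obtain
\[
\int_{|v|\le N}|F-L|\,dv\le C_N\eta+C_{N,\eta,\La}\int_0^\infty e^{-c_N\tau}\min\big\{1,(1+\tau^{-3})\sqrt{\CE(F_0)}\big\}\,d\tau.
\]
Letting $n\to\infty$ and then $\eta\to0$ proves (i).

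Next, $(\mu-F)_+\le e^{-\nu t}\mu+\min\{|F-L|,\mu\}$, and the last term tends to zero in $L^\infty_{t,x}L^1_v$ by (i). So (ii) follows from \eqref{small} and the choice of $\nu_0$, with $\varpi(t)=C\|e^{-\nu t}\mu\|_1^\vartheta$.

Finally, put $e=(F-L)_+\le G$. Since $F=\min\{F,L\}+e$,
\begin{equation}\label{split}
Q_+(F,F)\le Q_+(L,L)+2Q_+(G,e).
\end{equation}
Moreover $Q_+(G,e)\le2Q_+(G,(G-\La\mu)_+)+\La Q_+(\mu,\min\{e,\La\mu\})$. For large $\La$ the first term is small in $X$, uniformly in $n$. For fixed $\La$, the envelope of the second term is at most $\La^2\nu\mu$, and it tends to zero pointwise by (i) and \eqref{small}. This proves (iii).
\end{proof}

\subsection{A four-collision estimate}
Let $I=[t_0,t_1]$. We extend functions on $I\times\Omega\times\R^3$ by zero to $t<t_0$, and define
\[
g^\sharp(v)=\int_I\sup_x|g(t,x,v)|\,dt,\qquad \tn g_I=\|g_I^*\|_X+\|g^\sharp\|_{p_c},
\]
\[
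\CD g(t,x,v)=\int_0^\infty e^{-\nu_0(v)\tau}g(t-\tau,x-\tau v,v)\,d\tau,\qquad \CT=\CD K.
\]
All constants below are independent of $I$. Since $(\CD g)^*\le g^\sharp$ and $(\CD g)^\sharp\le\nu_0^{-1}g^\sharp$, we have
\begin{equation}\label{D}
\tn{\CD g}\le C\|g^\sharp\|_X,\qquad\text{and likewise}\qquad \tn{e^{-\nu_0(t-t_0)}G(v)}\le C\|G\|_X.
\end{equation}
For $g\ge0$, the inequality $w_a(v)\le C(w_a(u')+w_a(v'))$ gives $w_aQ_+(g,g)^\sharp\le CQ_+(w_ag^*,g^\sharp)$. Hence Lemmas \ref{gain} and \ref{Schur} yield
\begin{equation}\label{bil}
\begin{gathered}
\tn{\CD Q_+(g,g)}\le C\tn g^2,\qquad \tn{\CD Q_+(m,g)}+\tn{\CT g}\le C\tn g,\\
\CD Q_+(m,m)+\CT m\le Cm.
\end{gathered}
\end{equation}

\begin{lemma}\label{four}
There is a positive linear operator $\CB$ such that, for $g\ge0$,
\[
\CT^4g\le Cm\,\sup_{t\in I}[g(t)]+\CB g,\qquad \CB m\le\tfrac14m,\qquad \tn{\CB g}\le\tfrac14\tn g.
\]
\end{lemma}

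\begin{proof}
With sums and products over $0\le i\le3$,
\begin{equation}\label{T4}
\CT^4g(t,x,v_0)=\int_{\R^{12}}\int_{\R_+^4}\prod_ie^{-\nu_0(v_i)\tau_i}\kk(v_i,v_{i+1})\,g\Big(t-\sum_i\tau_i,\,x-\sum_i\tau_iv_i,\,v_4\Big)d\tau\,dv_1\cdots dv_4.
\end{equation}
Put $R=\jb{v_0}$ and $z_i=v_i-v_{i-1}$, and let $n$ be a unit vector orthogonal to $z_1$ and $z_2$. Let $\CG_0$ be the set of $(v_1,\dots,v_4)$ such that $v_{i+1}\in S_N(v_i)$ for all $i$. Let $\CG$ be its subset on which
\begin{equation}\label{nondeg}
\operatorname{dist}(z_2,\R z_1)\ge\eta R,\qquad |z_3\cdot n|\ge\eta R.
\end{equation}
We define $\CB g$ as the part of \eqref{T4} coming from the complement of $\CG$. On $\CG_0$, with constants depending on $N$, all $\jb{v_i}$ and $|z_i|$ are comparable to $R$, each set $S_N(v_i)$ has volume at most $C_NR^2$, and $\kk(v_i,v_{i+1})\le C_NR^{-2-a}$.

\medskip
\noindent{\it Step 1. The set $\CG_0\setminus\CG$ has volume at most $C_N\eta R^8$.}
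Fix $v_1$. If the first condition in \eqref{nondeg} fails, then $v_2$ lies in a slab of width $2\eta R$ whose normal is orthogonal to $z_1$ and $v_1$. This slab is perpendicular to the slab containing $S_N(v_1)$. So such $v_2$ fill a volume at most $C_N\eta R^2$.

Now fix $v_1$ and $v_2$. If the second condition fails, then $v_3$ lies in a slab of width $2\eta R$ with normal $n$. The vector $e=z_2/|z_2|$ is orthogonal to $n$, so
\[
|n\times v_2|\ge|v_2\cdot e|\ge|z_2|-|v_1\cdot e|\ge c_NR-N.
\]
For $R\ge2N/c_N$, this slab therefore meets the slab containing $S_N(v_2)$ at an angle bounded from below, and such $v_3$ fill a volume at most $C_N\eta R^2$. For smaller $R$ this bound is immediate. The claim follows.

\medskip
\noindent{\it Step 2. The operator $\CB$.}
Define
\[
\CV G(v_0)=\int_{\CG^c}\kk(v_0,v_1)\prod_{i=1}^3\frac{\kk(v_i,v_{i+1})}{\nu_0(v_i)}\,G(v_4)\,dv_1\cdots dv_4.
\]
Let $s\in\{3-a,4\}$. By Lemma \ref{Schur}, $\nu_0^{-1}Kw_{-s}\le Cw_{-s}$. Using this and \eqref{tail} outside $\CG_0$, and Step 1 on $\CG_0\setminus\CG$, we find
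\[
\CV w_{-s}\le\de\,w_{-s-a},\qquad \de=C\de_N+C_N\eta.
\]
Since $\int KG=2\int\nu G$, we also have $\int\CV G\le C\int w_{-a}G$ for $G\ge0$, with $C$ independent of $N$ and $\eta$. Now $\CB m\le\nu_0^{-1}\CV m$, and $\CB g=\CD\tilde g$ with $\tilde g^\sharp\le\CV g^\sharp$. By \eqref{D} and Lemma \ref{Schur}(i), both bounds on $\CB$ hold once $\de$ is small. We fix $N$ large and then $\eta$ small accordingly.

\medskip
\noindent{\it Step 3. The integral over $\CG$.}
The affine map $\tau\mapsto(\sum\tau_i,\,x-\sum\tau_iv_i)$ has Jacobian $|\det(z_1,z_2,z_3)|\ge cR^3$. Hence the $\tau$ integral in \eqref{T4}, without the factors $\kk$, is at most
\[
CR^{-3}\int_0^\infty e^{-cR^{-a}s}\int_{|y-x|\le CRs}g(t-s,y,v_4)\,dyds.
\]
This bound does not involve $v_1,v_2,v_3$. For given $v_2$ and $v_4$, the velocity $v_3$ lies in a slab of width $C$ and satisfies
\[
\big||v_3-v_4/2|^2-|v_4|^2/4\big|=|v_3\cdot(v_4-v_3)|\le CR.
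\]
Every plane section of this spherical shell has area at most $CR$. So $v_3$ ranges over a volume at most $CR$, and the integral of $\prod_i\kk(v_i,v_{i+1})$ in $v_1,v_2,v_3$ is at most $CR^{-8-4a}\cdot R^2\cdot R^2\cdot R$. Finally $\jb{v_4}\ge cR$. The integral over $\CG$ is therefore bounded by
\[
CR^{-3}R^{-3-4a}R^{-1}\int_0^\infty e^{-cR^{-a}s}(1+Rs)^3ds\;\sup_{t\in I}[g(t)]\le CR^{-4}\sup_{t\in I}[g(t)].\qedhere
\]
\end{proof}

\subsection{Global existence}
\begin{proof}[Proof of Theorem \ref{global}]
Let $F_0^n$ be any sequence of data with $G_0^n:=(F_0^n)^*\in\CU$ and $\CE(F_0^n)\to0$. It suffices to prove the conclusion for all large $n$.

\medskip
\noindent{\it Step 1. Bounded time intervals.}
Call $T\ge0$ \emph{admissible} if, for all large $n$, $F^n$ exists on $[0,T]$ and the envelopes $(F^n)^*_{[0,T]}$ are uniformly integrable. The time $T=0$ is admissible. Whenever Lemma \ref{compare} applies, its part (ii) gives, for large $n$ and with $t_0=0$,
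\begin{equation}\label{Duh}
F^n\le G_0^n+e^{c_0}\CD Q_+(F^n,F^n).
\end{equation}
Let $T$ be admissible and put $g^n=e^{-\nu t}G_0^n$. Since $L^n\le\mu+g^n$, Lemma \ref{compare}(iii) gives
\begin{equation}\label{gainL}
Q_+(F^n,F^n)\le\nu\mu+Kg^n+Q_+(g^n,g^n)+r^n\qquad\text{on }[0,T].
\end{equation}
We have $\tn{g^n}\le CM$ and $\CD r^n\le Tr^n$. So \eqref{bil} yields
\begin{equation}\label{M2}
\limsup_{n\to\infty}\|(F^n)^*_{[0,T]}\|_X\le C_*M^2,
\end{equation}
with $C_*$ independent of $T$ and $\CU$. By Theorem \ref{local} and Lemma \ref{prop}(i), the time $T+c_1/(2+C_*M^2)$ is admissible as well. Thus every $T$ is admissible.

\medskip
\noindent{\it Step 2. The positive part becomes small.}
The function $h^n=F^n-\mu$ solves
\[
(\pa_t+v\cdot\na_x+\CR F^n)h^n=Q_+(F^n,F^n)-\nu\mu-\mu\,\CR h^n.
\]
Whenever Lemma \ref{compare} applies, it follows for large $n$ and $t\ge t_0\ge1$ that
\begin{equation}\label{hplus}
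h^n_+\le e^{-\nu_0(t-t_0)}h^n_+(t_0)^*+\CD\big[(Q_+(F^n,F^n)-\nu\mu)_+\big]+C(\varpi(t_0)+o(1))\mu.
\end{equation}
Let $\de_0=\sup_{G\in\CU}\|e^{-\nu t_0}G\|_X$. On $[t_0,T]$ we have $\tn{g^n}\le C\de_0$. Inserting \eqref{gainL} in \eqref{hplus}, we get
\[
\limsup_{n\to\infty}\|h^n_+(T)^*\|_X\le\limsup_{n\to\infty}\|e^{-\nu_0(T-t_0)}(F^n)^*_{[0,t_0]}\|_X+C\big(\de_0+\de_0^2+\varpi(t_0)\big).
\]
By uniform integrability, $\de_0\to0$ as $t_0\to\infty$, and for fixed $t_0$ the first term on the right tends to zero as $T\to\infty$. So for each $\eta>0$ there is $T\ge1$ such that
\begin{equation}\label{start}
\varpi(T)\le\eta^2,\qquad \|h^n_+(T)^*\|_X\le\eta^2\quad\text{for large }n.
\end{equation}

\medskip
\noindent{\it Step 3. It stays small.}
Fix a small $\eta$, take $T$ as in \eqref{start}, and set $g=(h^n_+-\eta m)_+$. We claim that for large $n$ the solution is global and $\tn g_{[T,t]}<\eta$ for all $t\ge T$.

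This quantity is continuous in $t$ by \eqref{cont}, and as long as it is at most $\eta$ the envelope of $F^n$ is bounded in $X$. If the claim fails, there is therefore a subsequence with finite times $T_n>T$ such that $\tn g_{[T,T_n]}=\eta$. Lemma \ref{compare} applies on $[0,T_n]$. We use \eqref{hplus} with $t_0=T$, together with
\[
Q_+(F^n,F^n)-\nu\mu\le Kh^n_++Q_+(\eta m+g,\eta m+g).
\]
By \eqref{D}, \eqref{bil} and \eqref{start}, we obtain $h^n_+\le\CT h^n_++C\eta^2m+g_1$, with $g_1\ge0$ and $\tn{g_1}\le C\eta^2$. Iteration gives
\[
h^n_+\le\CT^4h^n_++C\eta^2m+g_2,\qquad g_2\ge0,\quad\tn{g_2}\le C\eta^2.
\]
Lemmas \ref{four} and \ref{entropy} now show that
\[
h^n_+\le\Big(C\sqrt{\CE(F_0^n)}+\frac\eta4+C\eta^2\Big)m+\CB g+g_2.
\]
For small $\eta$ and large $n$, the coefficient of $m$ is at most $\eta$. Then $g\le\CB g+g_2$, so $\tn g\le\eta/4+C\eta^2<\eta$. This contradiction proves the claim.

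We have shown that $\|((F^n)^*_{[T,\infty)}-\mu)_+\|_X\le C\eta$ for large $n$. Together with \eqref{M2}, this proves the theorem.
\end{proof}

Since $\eta$ can be arbitrarily small, Steps 1 and 3 also show that
\begin{equation}\label{asymp}
\lim_{\La\to\infty}\limsup_{n\to\infty}\big\|\big((F^n)^*_{[0,\infty)}-\La\mu\big)_+\big\|_X=0.
\end{equation}

\subsection{Propagation of Gaussian weights}
Let $p$ and $W$ be as in Theorem \ref{gauss}, and put $\|G\|_Y=\|WG\|_p$. Split $Q_+=Q_+^{<}+Q_+^{>}$ according to whether $|v-u|<\varrho$ or $|v-u|\ge\varrho$. If $p>p_c$ we take $\varrho=0$, so that $Q_+^<=0$. If $p=p_c$ we take $0<\varrho\le1$.

\begin{lemma}\label{Gamma}
There is a bounded nondecreasing function $J$ with $J(0+)=0$, depending on $\varrho$, with the following property. For $f,g\ge0$ in $Y$ there is a function $\Theta$ with $\|\Theta\|_p\le\|f\|_Y\|g\|_Y$ such that
\begin{equation}\label{far}
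\nu^{-1}WQ_+^>(f,g\one_E)\le J\Big(\int_E\mu\,dv\Big)\,\Theta\qquad\text{for every measurable }E\subset\R^3.
\end{equation}
The same $J$ serves for all larger $\al$. Moreover, with $C$ independent of $\varrho$,
\begin{equation}\label{near}
\nu^{-1}WQ_+^<(f,g)\le C\mu^{\al/4}Q_+^<(Wf,Wg),\qquad \|\nu^{-1}Q_+(f,g)\|_Y\le C\|f\|_Y\|g\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
Conservation of energy gives
\[
W(v)\le CW(u')W(v')\mu^\al(u)\min\{\jb{u'},\jb{v'}\}^{-\be}.
\]
Let $d\varsigma=\mu^\al(u)|\cos\theta|\,d\omega du$, a finite measure that decreases as $\al$ increases. Put
\[
\psi_E=\frac{\max\{\one_E(u'),\one_E(v')\}}{\min\{\jb{u'},\jb{v'}\}^{\be}}\le1,\qquad
\Xi=(Wf)(u')(Wg)(v')+(Wg)(u')(Wf)(v').
\]
Choose finite $r,s$ with $1/r+1/s=1/p'$. If $p>p_c$ we also require $ar<3$, which is possible since $ap'<3$. By H\"older's inequality,
\[
WQ_+^>(f,g\one_E)\le C\big\||v-u|^{-a}\one_{\{|v-u|\ge\varrho\}}\big\|_{L^r(\varsigma)}\|\psi_E\|_{L^s(\varsigma)}\|\Xi\|_{L^p(\varsigma)}.
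\]
The first norm is at most $C_\varrho\nu(v)$. As in \cite{Li}, the identity $dudv=du'dv'$ shows that the third has $L^p_v$ norm at most $C\|f\|_Y\|g\|_Y$.

It remains to show that the second norm tends to zero with $\int_E\mu$, uniformly in $v$. Since $|u'-u|=|v-u||\cos\theta|$ and $|v'-u|=|v-u||\sin\theta|$, it tends to zero as $|v|\to\infty$, uniformly in $E$. For $|v|\le N$, Carleman's representation shows that the images of $\varsigma$ under $u'-v$ and $v'-v$ have densities at most $C_N|z|^{-1}e^{-c|z|^2}$. So the $\varsigma$-measure of $\{\psi_E\ne0\}$ tends to zero with $\int_E\mu$, uniformly for $|v|\le N$. This proves \eqref{far}.

The first bound in \eqref{near} holds because $\mu^\al(u)\le C\mu^{\al/2}(v)$ when $|v-u|\le1$. The second follows from the first, Lemma \ref{gain}, and \eqref{far} with $E=\R^3$, taking $\varrho=1$ if $p=p_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
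If $p>p_c$, the envelopes of the data are uniformly integrable by \eqref{ball}. So in all cases Theorem \ref{global} gives a unique global solution for small $\eps$. Let $A=C_4M^2$ with $C_4$ large. If \eqref{GE} fails with $C_3=C_4+\|\mu\|_Y$ for every $\eps$, then Lemma \ref{prop}(ii) gives solutions $F^n$ and times $T_n$ such that $\CE(F_0^n)\to0$ and $G^n=(F^n)^*_{[0,T_n]}$ satisfies $\|G^n\|_Y=A$.

Given $\eta>0$, let $E=E^n(t,x)=\{v:F^n-L^n>\eta\mu\}$. Then $(F^n-L^n)_+\le\eta\mu+G^n\one_E$, and $\sup_{t,x}\int_E\mu\to0$ by Lemma \ref{compare}(i). Also $\|(L^n)^*\|_Y\le CM$. From \eqref{Duh}, \eqref{split} and Lemma \ref{Gamma}, letting $n\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}\label{close}
A\le CM^2+C\limsup_{n\to\infty}\big\|\mu^{\al/4}Q_+^<(WG^n,WG^n)\big\|_p.
\end{equation}
The last term vanishes if $p>p_c$. If $p=p_c$, we split it into the regions $|v|>N$ and $|v|\le N$. The second region involves $G^n$ only on $\{|v|\le N+1\}$. By Lemma \ref{gain}, the norm is therefore at most
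\[
Ce^{-cN^2}A^2+C_NA\|(G^n-\La\mu)_+\|_X+C\La^2\varrho^{3-a}.
\]
By \eqref{asymp}, its upper limit becomes arbitrarily small if we choose $N$, then $\La$, and then $\varrho$. In both cases \eqref{close} gives $A\le CM^2$ with $C$ independent of $C_4$. This is a contradiction for large $C_4$.
\end{proof}

\section{Norm Inflation}
\subsection{Adiabatic compression}
Fix $0<T<1$. For $\ell\in[-1,1]$ and $0\le t\le T$, put $\rho=(1-\ell t)^{-1}$. A gas with bulk velocity $-\ell\rho x_1e_1$ and Knudsen number $\kappa$ is described, in the moving frame, by
\begin{equation}\label{homo}
\pa_tg+\ell\rho\,v_1\pa_{v_1}g=\kappa^{-1}Q(g,g),\qquad g(0,v)=\mu(v).
\end{equation}

\begin{lemma}\label{adiab}
For every $\eta>0$ there is $\kappa>0$ such that, for all $\ell\in[-1,1]$, \eqref{homo} has a solution $g_\ell>0$ on $[0,T]$ with
\[
\|g_\ell(t,\rho^{1/3}\,\cdot)-\mu\|_1\le\eta.
\]
It is $C^1$ in $(t,v,\ell)$, and $g_\ell+|\na_vg_\ell|+|\pa_\ell g_\ell|\le Ce^{-c|v|^2}$, with constants depending on $T$ and $\kappa$.
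\end{lemma}

\begin{proof}
Let $\mathsf A=\operatorname{diag}(\frac23,-\frac13,-\frac13)$. The function $f(t,v)=g(t,\rho^{1/3}v)$ has to solve
\[
\pa_tf+\ell\rho\,(\mathsf Av)\cdot\na_vf=\la(t)Q(f,f),\qquad \la=\kappa^{-1}\rho^{1-a/3}\ge\frac1{2\kappa}.
\]
Put $s(t)=e^{-t/(1-T)}$ and $W_t(v)=\jb{s(t)v}\exp(s(t)^2|v|^2/4)$. This weight does not increase along characteristics. It is comparable to $w_1\mu^{-s(t)^2/2}$, so the gain and loss terms are bounded bilinear maps for the norm $\|W_t\,\cdot\|_\infty$. Picard iteration gives a positive solution, which continues as long as $N(t)=\sup_{t'\le t}\|W_{t'}f(t')\|_\infty$ is bounded. The function $N$ is continuous, and $f$ has mass one and zero momentum. Let $C_0=N(0)$, and suppose that $N\le11C_0$ on some interval $[0,t_1]$.

Let $D(f)=-\int Q(f,f)\log f\,dv$. We claim that for every $\eta_1>0$,
\begin{equation}\label{iso}
\Big|\int(v\cdot\mathsf Av)f\,dv\Big|\le\eta_1+C(\eta_1,T)D(f)
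\end{equation}
for all $0<f\le11C_0/W_T$ of mass one and zero momentum. If not, there are such functions $f_j$ with $D(f_j)\to0$, converging weakly in $L^2$ to some $f$ for which the left side is at least $\eta_1$. Since the $f_j$ are uniformly bounded,
\[
D(f_j)\ge c\iiint B\,|f_j(u')f_j(v')-f_j(u)f_j(v)|^2\,d\omega dudv.
\]
Also $f_j\otimes f_j\rightharpoonup f\otimes f$ in $L^2(\R^6)$. So $f(u')f(v')=f(u)f(v)$ almost everywhere on $\{b>0\}$. On almost every sphere on which $u+v$ and $|u-v|$ are constant, $f\otimes f$ is thus fixed by averaging over collisions. By the Funk-Hecke formula, this averaging multiplies spherical harmonics of degree $i\ge1$ by $b_0^{-1}\int b\,P_i(1-2\cos^2\theta)\,d\omega<1$, where $P_i$ is the Legendre polynomial. Hence $f\otimes f$ is constant on these spheres. Since $\mathsf A$ has trace zero,
\[
2\int(v\cdot\mathsf Av)f\,dv=\iint(v-u)\cdot\mathsf A(v-u)\,f(u)f(v)\,dudv=0.
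\]
This contradiction proves \eqref{iso}.

On $[0,t_1]$ the solution lies between two Gaussians, the lower one coming from the first term of Duhamel's formula. We may therefore differentiate $H=\int\mu\phi(f/\mu)\,dv$. The drift is divergence free, so
\[
H'=-\la D(f)+\ell\rho\int(v\cdot\mathsf Av)f\,dv,\qquad H(0)=0.
\]
By \eqref{iso}, $H\le\eta_1/(1-T)$ for small $\kappa$. By the Csisz\'ar-Kullback inequality, $\|f-\mu\|_1\to0$ as $\kappa\to0$, uniformly in $\ell$, $t_1$ and $t\le t_1$.

For small $\kappa$, \eqref{small} now gives $\CR f\ge\nu/2$. With $E=\{f>2\mu\}$ we have $\int_E\mu\le\|f-\mu\|_1$ and $Q_+(f,f)\le4\nu\mu+2Q_+(f,f\one_E)$. So \eqref{far} with $p=\infty$ gives $W_tQ_+(f,f)\le5C_0\nu$ for small $\kappa$. Along characteristics we obtain
\[
\frac d{dt}(W_tf)\le\la\nu\Big(5C_0-\frac12W_tf\Big).
\]
Hence $N\le10C_0$ on $[0,t_1]$, and by continuity the solution and these estimates extend to $[0,T]$.

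It remains to prove regularity, for fixed $\kappa$. The operator $Q$ commutes with translations and is bounded in every Gaussian-weighted supremum norm. In particular, $g(t,v+(\rho h_1,h_2,h_3))$ solves the same equation as $g$ for each $h\in\R^3$. Difference quotients in $h$ of any order thus satisfy linear equations whose sources involve only lower orders. Gronwall's inequality with the weights $\exp(c\,s(t)^2|v|^2)$, $c$ small, gives Gaussian bounds for all $v$ derivatives. Difference quotients in $\ell$ have the additional source $-\pa_\ell(\ell\rho)\,v_1\pa_{v_1}g$, which is now controlled after decreasing $c$. Higher and mixed derivatives are treated in the same way, and the equation gives the time derivative.
\end{proof}

\subsection{Localization in space}
\begin{lemma}\label{tube}
Let $1\le p<\infty$ and $n\ge1$. There are numbers $T,\zeta_0,\mathfrak h>0$, a bounded set $V\subset\R^3$, and a nonzero smooth $\CF_0\ge0$ with compact support in $x$, such that
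\[
\mathfrak h\,|V|^{1/p}\ge n^2\|\CF_0\|_{L^p_vL^\infty_x}
\]
and the following holds. For $0\le\zeta\le\zeta_0$, on $\R^3$ or on any sufficiently large torus, the problem
\[
(\pa_t+v\cdot\na_x+\zeta)\CF=Q(\CF,\CF),\qquad \CF(0)=\CF_0,
\]
has a solution on $[0,T]$ with $|\CF|\le Ce^{-c|v|^2}$ and $\sup_x\CF(T,x,v)\ge2\mathfrak h$ for $v\in V$. The constants do not depend on $\zeta$ or on the torus.
\end{lemma}

\begin{proof}
Let $\eta=\frac16\min_{[-1,1]^3}\mu$. For $T<1$, to be chosen below, take $\kappa$ and $g_\ell$ from Lemma \ref{adiab}. Fix $\varphi\in C_c^\infty(\R^3)$ with $|\pa_1\varphi|\le1$ and $\varphi(y_1,0,0)=y_1$ for $|y_1|\le1$. Fix also $\chi\in C_c^\infty(\R^3;[0,1])$ equal to one near $\operatorname{supp}\varphi$. For $\La\ge1$, write $y^\La=(y_1/\La,y_2/\La^2,y_3/\La^2)$ and
\[
U_0(y)=-\La\varphi(y^\La)e_1,\qquad \ell(y)=(\pa_1\varphi)(y^\La)\in[-1,1].
\]
For $t\le T$, the map $y\mapsto x=y+tU_0(y)$ is a diffeomorphism. It is the identity outside $\operatorname{supp}U_0$, and the differential of its inverse is bounded uniformly in $\La$. Put $U(t,x)=U_0(y)$ and $\xi=v-U(t,x)$, and regard $\ell$ as a function of $(t,x)$. Both $U$ and $\ell$ are annihilated by $\pa_t+U\cdot\na_x$, so
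\begin{equation}\label{xi}
(\pa_t+v\cdot\na_x)\xi=-(\xi\cdot\na_x)U=\frac{\ell\,\xi_1}{1-\ell t}\,e_1+O\Big(\frac{|\xi|}\La\Big),\qquad
(\pa_t+v\cdot\na_x)\ell=O\Big(\frac{|\xi|}\La\Big).
\end{equation}

Define $H^0(t,x,v)=\chi(x^\La)g_\ell(t,\xi)$. Where $\chi(x^\La)\ne1$ we have $U=0$, $\ell=0$ and $g_\ell=\mu$, so the collision term vanishes there. Hence \eqref{homo} and \eqref{xi} give
\[
\big|(\pa_t+v\cdot\na_x+\zeta)H^0-\kappa^{-1}Q(H^0,H^0)\big|\le C(\La^{-1}+\zeta)e^{-c|\xi|^2},
\]
with constants independent of $\La$. By \eqref{xi}, for large $C'$ the weight $\exp(ce^{-C't}|\xi|^2)$ does not increase along free characteristics. At each $(t,x)$ it is a translated Gaussian weight, so $Q$ is bounded in the corresponding supremum norm, uniformly in $\La$. Suppose that $\La^{-1}+\zeta$ is small. Then Picard iteration and Gronwall's inequality for $H-H^0$ give an exact solution $H$ on $[0,T]$, with $H(0)=H^0(0)$ and
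\[
|H-H^0|\le C(\La^{-1}+\zeta)e^{-c'|\xi|^2}\le\eta.
\]
This construction is the same on any torus that contains the spatial support of $H^0$. We set $\CF=\kappa^{-1}H$ and $\mathfrak h=\eta/\kappa$.

Initially $H=\chi(x^\La)\mu(v-U_0(x))$, and $U_0$ takes values in a segment of length $C\La$. Thus
\[
\|\CF_0\|_{L^p_vL^\infty_x}\le C_5\,\mathfrak h\,\La^{1/p},
\]
where $C_5$ is independent of $T$, $\kappa$ and $\La$.

Now let $\rho=(1-T)^{-1}$. By the choice of $\eta$, we have $g_1(T,\cdot)>3\eta$ on at least half of the cube $[-\rho^{1/3},\rho^{1/3}]^3$. The projection $\Sigma$ of this subset onto the last two coordinates has area at least $\rho^{2/3}$. Take $\La>2\rho^{1/3}$ and $V=[-\La/2,\La/2]\times\Sigma$. At the points $y=(y_1,0,0)$ with $|y_1|\le\La$, we have $\ell=1$ and $\xi=v+y_1e_1$. So for every $v\in V$ there is $x$ with $H^0(T,x,v)>3\eta$. Since $H^0$ is continuous, $\sup_x\CF(T,x,v)\ge2\mathfrak h$ on $V$. Finally, $|V|\ge\La\rho^{2/3}$. It suffices to choose $T$ so that $\rho^{2/(3p)}\ge C_5n^2$, then $\kappa$, and then $\La$ and $\zeta_0$.
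\end{proof}

\subsection{Insertion into the Maxwellian}
\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $n$ and take the objects given by Lemma \ref{tube}. For small $\de>0$ and a velocity $v_0$, put
\[
\tau=n\,w_k(v_0)\,\|\CF_0\|_{L^p_vL^\infty_x}\,\de^{3/p-3/p_c},\qquad \zeta=\tau\nu(v_0).
\]
In case (i) we take $k=0$ and $v_0=0$, so that $\tau\to0$ as $\de\to0$. In case (ii), $\tau$ is independent of $\de$ and $\zeta\le C_n\jb{v_0}^{k-a}$, so we can fix $v_0$ with $\zeta\le\zeta_0$. In both cases $\tau$ is bounded and $\zeta\le\zeta_0$ for small $\de$. From now on, constants may depend on $n$ and $v_0$ but not on $\de$.

The function
\[
P(t,x,v)=\tau^{-1}\de^{a-3}\CF\Big(\frac t\tau,\frac{x-tv_0}{\tau\de},\frac{v-v_0}\de\Big)
\]
solves $(\pa_t+v\cdot\na_x+\nu(v_0))P=Q(P,P)$ on $[0,\tau T]$. When $\Omega=\T^3$, we use Lemma \ref{tube} on the torus dilated by $(\tau\de)^{-1}$. Let $F$ be the mild solution with datum $F_0=\mu+P(0)$, and write $F=\mu+P+h$. With $\CL f=Kf-\mu\,\CR f-\nu f$, we have $h(0)=0$ and
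\begin{equation}\label{heq}
(\pa_t+v\cdot\na_x)h=\CL h+S+Q(P+h,P+h)-Q(P,P),\qquad S=\CL P+\nu(v_0)P.
\end{equation}

We estimate $h$ in the norm
\[
\|f\|_Z=\de^{3-a}\big(\de^{-3/q}\|\mu^{-\al}f\|_q+\|\mu^{-\al}f\|_\infty\big).
\]
Interpolation gives $\|\mu^{-\al}f\|_{p_c}\le\|f\|_Z$. Splitting the integral at $|v-u|=\de$ gives $\|\CR(\mu^{-\al}|f|)\|_\infty\le C\|f\|_Z$. Since $1\le\mu^{-\al}(v)\le\mu^{-\al}(u')\mu^{-\al}(v')$, Lemma \ref{gain} and \eqref{mass} imply, for $\de\le1$,
\[
\|Q_+(f,g)\|_Z+\|f\,\CR g\|_Z\le C\|f\|_Z\|g\|_Z,\qquad \|\CL f\|_Z\le C\|f\|_Z.
\]
In particular, Lemma \ref{prop}(ii) applies with $Y=Z$.

The Gaussian bound on $\CF$ gives $\tau\|P^*\|_Z\le C$ for small $\de$. Since $\nu$ is bounded and continuous, it also gives $\tau\|(\nu-\nu(v_0))P^*\|_Z\to0$ as $\de\to0$. For the remaining part of $S$ we have
\[
\tau\mu^{-\al}|KP-\mu\,\CR P|\le2Q_+(\mu^{1-\al},\psi)+\mu^{1-\al}\CR\psi,\qquad \psi=\tau\mu^{-\al}P^*\le C\de^{a-3}e^{-c|v-v_0|^2/\de^2}.
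\]
The right side of the first inequality is $O(\de^a)$ in $L^1$, by the identity in \eqref{mass}, and $O(\de^{a-\la_0})$ in $L^\infty$, by Lemma \ref{K}. Its contribution to $\tau\|S^*\|_Z$ is therefore $O(\de^{(3-\la_0)/q'})$. So $\tau\|S^*\|_Z\to0$.

Let $y(t)=\tau\|h^*_{[0,\tau t]}\|_Z$. Integrating \eqref{heq} along characteristics and using that $\tau$ is bounded, we find
\[
y(t)\le o(1)+C\int_0^t\big(y(s)+y(s)^2\big)\,ds\qquad(\de\to0)
\]
for $t\le T$, as long as $y(t)$ is finite. Hence, for small $\de$, the solution exists on $[0,\tau T]$, is bounded by a multiple of $\mu^\al$, and satisfies $y(T)\le\mathfrak h$. It follows that
\[
\sup_x(F-\mu)(\tau T,x,v)\ge\mathfrak h\,\tau^{-1}\de^{a-3}\qquad\text{for }v\in v_0+\de V.
\]
Recall that $3-a=3/p_c$. By the choice of $\tau$, as $\de\to0$,
\[
\|w_k(F_0-\mu)\|_{L^p_vL^\infty_x}\to\frac1n,\qquad
\liminf_{\de\to0}\|\one_{v_0+\de V}\,w_k(F(\tau T)-\mu)\|_{L^p_vL^\infty_x}\ge n.
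\]
In case (i) we also have $\|\mu^{-\al}(F_0-\mu)\|_{L^p_vL^\infty_x}\to\mu(0)^{-\al}/n$, and $\de V$ lies in the unit ball for small $\de$.

Finally, the spatial support of $P(0)$ has volume at most $C(\tau\de)^3$, and $\mu\phi(F_0/\mu)\le P(0)\log(F_0/\mu)$. Therefore
\[
\|\mu^{-\al}(F_0-\mu)\|_{L^1_xL^\infty_v}\le C\tau^2\de^a,\qquad \CE(F_0)\le C\tau^2\de^{3+a}\log(1/\de).
\]
We complete the proof by choosing $\de=\de(n)$ small enough and setting $T_n=\tau T$.
\end{proof}

\end{document}
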